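\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Coherent Amplification of Diffracting Optical Beams in Metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pulsed beam of arbitrary strength in a lossy, coherently amplifying metamaterial, with diffraction in $d\le2$ transverse dimensions. The gain is placed either (i) in the host medium or (ii) inside the nanostructures, where we impose an explicit restriction on the local field. We prove that, in mean square over the directions of propagation, the beam turns into a unique steady pulse. The pulse acquires the delay $\frac{3+d}{2\sigma}\log z$ and a further shift determined by a nonlinear far-field amplitude. This amplitude is nonzero in almost every direction for generic inputs, and we compute it for weak ones.
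\end{abstract}

\maketitle

\section{Introduction}

The balance of coherent gain and linear loss has long been known to support steady pulses~\cite{AB}. Gabitov, Kennedy and Maimistov~\cite{GKM} applied this mechanism to loss compensation in metamaterials. They derived Maxwell--Bloch systems for gain in the host and for gain in the nanostructures. For plane waves, they found the pulse velocity by linearizing about the excited state, following~\cite{KM}, and in the first model they computed the pulse shape numerically. A similar analysis exists for stimulated backscattering~\cite{Montes}. These arguments are formal, and they leave out the diffraction of a finite beam.

Such pulses are pulled fronts, whose logarithmic corrections in position and phase were predicted in~\cite{EvS,Storm}. For the Fisher--KPP equation the delay was proved in~\cite{Bramson}, and in higher dimensions in~\cite{Gartner,RRR}. These proofs rest on positivity, which the Maxwell--Bloch system lacks. Avery and Scheel~\cite{AS} removed that requirement for one-dimensional parabolic equations, under spectral hypotheses and for data near a prepared front. Rigorous asymptotics for coherent amplifiers~\cite{LM,KMin} concern the integrable problem, which has neither loss nor diffraction.

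Here we prove that the steady pulse forms from beams of any size, in both models of~\cite{GKM}, with diffraction included. We know of no earlier proof of pulled front selection with dispersive transverse dynamics. The main tool is a weighted distance between solutions that never increases. Diffraction does not affect this property, and the symmetries of the equations convert it into regularity in the transverse direction. We also borrow three known ideas: weighted energies in the frame of a front~\cite{GR}, the picture of the front as an absorbing wall for its leading edge~\cite{EvS,HNRR}, and the lens transform of nonlinear Schr\"odinger scattering theory (see, e.g.,~\cite{HN}).

\section{Basic Equations}

With the standard paraxial term added, the two dimensionless models of~\cite{GKM} read
\begin{gather}
e_\zeta+e_\eta-iD_0\nabla_\perp^2e+\gamma_0e=(1+i\delta_0)p,\notag\\
p_\eta+i\Delta_0p=n(e+\lambda_0p),\qquad n_\eta=-\re[(e+\lambda_0p)p^*].\label{model}
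\end{gather}
Here $e$ is the field, $p$ the polarization and $n$ the inversion, with $|p|^2+n^2=1$. The constants $\gamma_0>0$, $\delta_0$, $\Delta_0$ and $D_0\ne0$ are real. The complex local-field constant $\lambda_0$ vanishes when the gain is in the host. There are $d=1$ or $2$ transverse coordinates. Plane waves correspond to $d=0$; all statements then hold with the transverse operations omitted. Complex conjugation changes the sign of $D_0$, so we take $D_0>0$ for either sign of the refractive index.

Write $\sqrt{1+i\delta_0}=a_0+ib_0$ with $a_0>|b_0|$. Assume $a_0^2+\gamma_0\re\lambda_0>0$ and put
\begin{equation}
\sqrt\beta=\frac{\gamma_0}{a_0+\sqrt{a_0^2+\gamma_0\re\lambda_0}},\qquad T_0=\frac{\sqrt\beta}{|a_0+ib_0|}.\label{beta}
\end{equation}
We use the variables $\tau=(\eta-\zeta)/T_0$ and $z=\beta\zeta/T_0$, factor $e^{-i\Delta_0(\eta-\zeta)}$ out of $e$ and $p$, multiply $e$ by $T_0$, and rescale the transverse coordinate to $y\in\mathbb R^d$. This gives
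\begin{equation}
e_z-\tfrac i2\Delta_ye+\gamma e=\omega^2p,\qquad p_\tau=n(e+\lambda p),\qquad n_\tau=-\re[(e+\lambda p)p^*],\label{MB}
\end{equation}
where
\[
\omega=a+ib=\frac{a_0+ib_0}{|a_0+ib_0|},\qquad \lambda=\lambda'+i\lambda''=T_0\lambda_0,\qquad \gamma=2a+\lambda'.
\]
Our only further assumption on the parameters is
\begin{equation}
|\lambda''|<\lambda'+a-|b|,\qquad \lambda'>-\frac{a^2-b^2}{2a}.\label{H}
\end{equation}
It always holds for $\lambda=0$. Set $s=\omega+\lambda$, $\sigma=\re s$ and $K=2b+\lambda''$. By~(\ref{H}), $\sigma>1/(2a)$.

The medium is in the excited state $S=(p,n)=(0,1)$ at $\tau=-\infty$. The input $e_{in}=e|_{z=0}$ belongs to the Banach space $\mathcal Y$ with norm
\[
\sup_\tau\left(1+e^{-\sigma\tau}(1+\tau_-)^4\right)\left(\|e_{in}(\tau)\|_{H^1_y}+\|ye_{in}(\tau)\|_{L^2_y}\right),\qquad \tau_-=\max(-\tau,0).
\]
Thus the input must have a steep leading edge, but it need not be small or real.

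Plane waves of the form $(e,p)=e^{iKz}(u,r)(\xi)$, $n=n(\xi)$, with $\xi=\tau-z$, satisfy
\begin{equation}
u'=(2\omega+\lambda)u-\omega^2r,\qquad r'=n(u+\lambda r),\qquad n'=-\re[(u+\lambda r)r^*].\label{ODE}
\end{equation}
We call a bounded solution that tends to $(0,0,1)$ as $\xi\to-\infty$ a \emph{steady pulse}. Let $\mathcal Ff(v)=(2\pi i)^{-d/2}\int e^{-iv\cdot y}f\,dy$.

\begin{theorem}
Assume~(\ref{H}).

(a) For each $\alpha\in\mathbb C$ there is exactly one steady pulse $(u_\alpha,r_\alpha,n_\alpha)$ with $e^{-s\xi}r_\alpha=-\alpha\xi+O(1)$ as $\xi\to-\infty$, and there are no others. It is the excited state if $\alpha=0$. If $\alpha=e^{i\theta-s\xi_0}$ with $\theta,\xi_0$ real, it is the pulse with $\alpha=1$, delayed by $\xi_0$ and rotated in phase by $\theta$.

(b) Every $e_{in}\in\mathcal Y$ determines a function $A\in L^2(\mathbb R^d)$ with the following property. Put
\begin{equation}
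\alpha=\frac{\omega^{3/2}A(v)}{2\sqrt\pi\,z^{(3+d)/2}},\qquad \phi=\left(K+\tfrac12|v|^2\right)z.\label{alpha}
\end{equation}
Evaluate the solution at $(z,\tau,y=vz)$ and the steady pulse at $\tau-z$. Then, for every $\kappa<1/16$ and all $z\ge2$,
\begin{equation}
\iint\min(1,e^{2\sigma(z-\tau)})\left(|e-e^{i\phi}u_\alpha|^2+|p-e^{i\phi}r_\alpha|^2+|n-n_\alpha|^2\right)d\tau\,dv\le Cz^{-3-d-2\kappa}.\label{main}
\end{equation}

(c) The inputs for which $A(v)\neq0$ for almost every $v$ form a dense $G_\delta$ subset of $\mathcal Y$.

(d) If $e_{in}=\varepsilon e_0$ and $\varepsilon\to0^+$, then in $L^2(\mathbb R^d)$
\begin{equation}
A=\frac{\omega^*}{\sigma}\,\varepsilon\log\frac1\varepsilon\left[\mathcal F\!\int e^{-s\tau}e_0\,d\tau+O\!\left(\left(\log\tfrac1\varepsilon\right)^{-1/4}\right)\right].\label{weak}
\end{equation}
\end{theorem}

By (a) and~(\ref{alpha}), the pulse arrives in the direction $v=y/z$ at the time
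\begin{equation}
\tau=z+\frac{3+d}{2\sigma}\log z+\frac1\sigma\log\frac{2\sqrt\pi}{|A(v)|}.\label{delay}
\end{equation}
On the region $\tau<z+\frac{3+d}{2\sigma}\log z+\tau_1$, with $\tau_1$ fixed but arbitrary, (\ref{main}) shows that the unweighted $L^2$ error is $O(z^{-\kappa})$.

For the proof we remove the exponential growth of the leading edge. Put $x=z-\tau$, $m=1-n$ and
\[
e=\omega e^{iKz-sx}E,\qquad p=e^{iKz-sx}P,\qquad J=E-P,\qquad \Sigma=(P,-e^{\sigma x}m).
\]
In the variables $(z,x,y)$, system~(\ref{MB}) gives
\begin{equation}
E_z+E_x-\tfrac i2\Delta_yE=-\omega J,\qquad P_x=-\omega J+N,\qquad N=m(\omega E+\lambda P).\label{EP}
\end{equation}
The initial value is $E_0=\omega^*e^{sx}e_{in}(-x)$. Note that $|\Sigma|\le2e^{\sigma x}$ and $2m=e^{-2\sigma x}|\Sigma|^2$. We write $\|\cdot\|$ for the $L^2$ norm in $x$ and the transverse variable, $\|\cdot\|_\perp$ for the transverse $L^2$ norm, and
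\[
[f]_j=\|f\|+\int(1+|x|)^j\|f(x)\|_\perp dx.
\]

\section{Amplifying host media: formation of the steady pulse}

We keep $\lambda$ in all formulas, so that the argument also covers Sec.~IV.

\subsection{The Dissipation Inequality}

Consider two solutions of the Bloch equations, driven by arbitrary fields. Let $\delta$ denote their difference and a bar their mean. The terms containing the mean field cancel in $\partial_\tau|\delta S|^2$, leaving
\[
\tfrac12\partial_\tau|\delta S|^2=\re[(\delta e+\lambda\delta p)^*w],\qquad w=\bar n\,\delta p-\bar p\,\delta n.
\]
Therefore
\begin{gather}
\dd:=\re(\omega\,\delta J\,\delta E^*)+\tfrac12\partial_x|\delta\Sigma|^2=e^{2\sigma x}G,\label{ddef}\\
G=a|\delta e|^2+\sigma|\delta S|^2-\re[\delta e^*(\omega^2\delta p+w)]-\re[(\lambda\delta p)^*w].\notag
\end{gather}
We claim that, for some $c>0$,
\begin{equation}
\dd\ge c\left[|\delta J|^2+\bar m\left(|\delta E|^2+|\delta\Sigma|^2\right)\right].\label{diss}
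\end{equation}

Both Bloch vectors have unit length, so $\delta S\perp\bar S$. After a phase rotation we can write
\[
(\bar p,\bar n)=\varrho(\sin\theta,\cos\theta),\quad 0\le\varrho\le1,\qquad \delta p=X\cos\theta+iY,\qquad \delta n=-X\sin\theta.
\]
Then $w=\varrho(X+iY\cos\theta)$. Put $\mu=1-\cos\theta\in[0,2]$. We have $\bar m=(1-\varrho)+\varrho\mu\ge\mu/2$ and $G=(1-\varrho)G_0+\varrho G_1$, where $G_0$ and $G_1$ are the values at $\varrho=0$ and $1$. The form $G_0\ge a|\delta e|^2+\sigma|\delta S|^2-|\delta e||\delta S|$ is positive definite, because $4a\sigma>1$.

For $\varrho=1$ and $\chi=X+iY$, so that $|\chi|=|\delta S|$, direct computation gives
\[
\omega^2\delta p+w=\omega\left[(2-\mu)a\chi-i\mu b\chi^*\right],\qquad
\delta p^*w=|\chi|^2\cos\theta-iXY\sin^2\theta.
\]
We use $|XY|\le|\chi|^2/2$ and complete the square:
\begin{gather*}
G_1\ge a\left(|\delta e|-\Big(1-\mu\frac{a-|b|}{2a}\Big)|\chi|\right)^2+\mu\,\Theta(\mu)|\chi|^2,\\
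\Theta(\mu)=a-|b|+\lambda'-|\lambda''|\Big(1-\frac\mu2\Big)-\mu\frac{(a-|b|)^2}{4a}.
\end{gather*}
The function $\Theta$ is affine, and the two conditions~(\ref{H}) say that $\Theta(0)>0$ and $\Theta(2)>0$. Hence $G\ge c\bar m(|\delta e|^2+|\delta S|^2)$. Finally,
\[
G-a|\delta e-\omega\delta p|^2=\sigma\,\delta n^2-\re[(\delta e+\lambda\delta p)^*(w-\delta p)],
\]
where $\delta n^2\le4\bar m|\delta S|^2$ and $|w-\delta p|\le5\bar m|\delta S|$. So $|\delta e-\omega\delta p|^2\le CG$ as well, which proves~(\ref{diss}).

We draw three consequences. First, setting $\delta e=0$ in the bound for $G$ gives $\sigma|\delta S|^2-\re[(\lambda\delta p)^*w]\ge c|\delta S|^2$. Since $|w|\le|\delta S|$, this implies $\partial_x|\delta\Sigma|\ge c|\delta\Sigma|-|\delta E|$. For bounded $\delta\Sigma$ we obtain
\begin{equation}
|\delta\Sigma(x)|\le\int_x^\infty e^{-c(x'-x)}|\delta E(x')|\,dx'.\label{lip}
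\end{equation}
The response $E\mapsto\Sigma[E]$ is thus globally Lipschitz. Defined initially for fields that vanish at large $x$, it extends to all of $L^2$, and it is the only response with bounded $\Sigma$. The first equation in~(\ref{EP}) is then a Lipschitz perturbation of a unitary group. It has a unique global mild solution in $L^2$, and this is the solution meant in the theorem.

Second, integrating~(\ref{ddef}) shows that any two solutions satisfy
\begin{equation}
\tfrac12\frac{d}{dz}\|\delta E\|^2=-\mathcal D,\qquad \mathcal D=\iint\dd\,dx\,dy\ge0.\label{contr}
\end{equation}

Third, (\ref{ddef}) and~(\ref{diss}) give $\partial_x|\delta\Sigma|^2\le C\dd+C\dd^{1/2}|\delta\Sigma|$. By the Cauchy--Schwarz inequality, for $L\ge1$ and at each transverse point,
\begin{equation}
\sup_{|x|\le L}|\delta\Sigma|^2\le C|\delta\Sigma(-L)|^2+CL\int_{-L}^L\dd\,dx.\label{poinc}
\end{equation}

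\subsection{The Steady Pulse}

In the coordinates $(u,r)\in\mathbb C^2$, the linearization of~(\ref{ODE}) at the excited state has the double eigenvalue $s$. All orbits through a small sphere $\mathbb S^3$ around this state therefore tend to it as $\xi\to-\infty$. Also, $(|u|^2/2)'\ge\gamma|u|^2-|u|$, so orbits cross $|u|=2/\gamma$ transversally and outwards.

Suppose that every orbit from $\mathbb S^3$ reached this level. The phase of $u$ at the crossing would be a continuous map $\mathbb S^3\to\mathbb S^1$ commuting with phase rotations. It would send a contractible circle to a loop of degree one, which is impossible. Hence a nontrivial steady pulse exists.

Any steady pulse is $O(e^{(\sigma-\epsilon)\xi})$-close to the excited state for every $\epsilon>0$, so $N=O(e^{-3\sigma x/2})$ as $x\to+\infty$. The equations $J_x=-N$ and $P_x=-\omega J+N$ then give, for some $\alpha$,
\[
J=-\omega^*\alpha+O(e^{-\sigma x}),\qquad P=\alpha x+O(1).
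\]
For two steady pulses, (\ref{ddef}) reads $2\dd=-\partial_x(|\delta E|^2-|\delta\Sigma|^2)$. The bracket vanishes at $x=-\infty$. If the pulses have the same $\alpha$, it vanishes at $x=+\infty$ too, and so $\dd\equiv0$. By~(\ref{diss}), either both pulses are trivial or they agree at a point where $\bar m>0$. In both cases they coincide. In particular, the nontrivial pulse has $\alpha\ne0$, and its translates and rotations give all other nonzero $\alpha$. This proves~(a).

For $\alpha=e^{i\theta-s\xi_0}$ we have $E_\alpha(x)=\alpha E_1(x+\xi_0)$, and likewise for $P_\alpha$. The asymptotics above therefore imply, for all $x$ and $\alpha$,
\begin{equation}
|E_\alpha|+|\Sigma_\alpha|\le C|\alpha|^{3/4}e^{\sigma x/4},\qquad
|J_\alpha+\omega^*\alpha|+e^{\sigma x}m_\alpha\le C|\alpha|^{3/2}e^{-\sigma x/2}.\label{steadyb}
\end{equation}

To find the final state of the medium, let $\mathcal V=|u|^2/2-n+b\,\im(\omega^{*2}ur^*)$. Along~(\ref{ODE}),
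\begin{equation}
\mathcal V'=\left[2a(1-b^2n)+\lambda'\right]|u|^2+\lambda'|r|^2+b\,\im\left[(\lambda+n\lambda^*)\omega^{*2}ur^*\right].\label{lyap}
\end{equation}
For $\lambda=0$ this is at least $2a^3|u|^2$. By LaSalle's principle a nontrivial pulse tends, as $\xi\to+\infty$, to an equilibrium with $\mathcal V>-1$. This is the ground state $(0,0,-1)$.

\subsection{Decay of the Leading Edge and the Far-Field Amplitude}

In this subsection, constants depend on the input only through a bound $B$ for
$\|E_0\|+\|\nabla_yE_0\|+\|yE_0\|+\sup_\tau\|e_{in}\|_\perp$.

\emph{A priori bounds.} The equations are invariant under translations in $y$ and under the tilts
\[
E\mapsto e^{i\bk\cdot y-i|\bk|^2z/2}E(z,x,y-\bk z).
\]
Comparing a solution with its translates and tilts in~(\ref{contr}) gives $\|\nabla_yE\|\le B$ and $\|(z\nabla_y-iy)E\|\le B$. Hence $\|yE\|\le B(1+z)$. It follows that
\begin{equation}
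\|E(x)\|_\perp+\|\Sigma(x)\|_\perp\le C(1+z)e^{\sigma x/2}\quad(x\le0),\qquad \|e^{\sigma x}N\|\le C.\label{wall}
\end{equation}
For the bound on $\Sigma$, use $|\Sigma|\le2e^{\sigma x}$ where $|y|\le e^{-\sigma x/2}$, and use~(\ref{lip}) with the bound on $yE$ elsewhere. The bound on $E$ then follows by integrating $E_z+E_x-\frac i2\Delta_yE+\omega E=\omega P$ along the lines $x-z=\mathrm{const}$. The last bound follows from $e^{\sigma x}|N|\le C|\Sigma|(|E|+|\Sigma|)$, from~(\ref{lip}), and from the embedding $H^1_y\subset L^4_y$.

\emph{The source term.} Let $\mathcal Kf(x)=\omega\int_x^\infty e^{-\omega(x'-x)}f(x')\,dx'$. By~(\ref{EP}), $H:=\mathcal KN=\omega(\mathcal KE-P)$, and
\begin{equation}
E_z=\Lambda E+\tfrac i2\Delta_yE-H,\qquad \Lambda(k)=-\frac{k^2}{\omega-ik},\label{duh}
\end{equation}
where $k$ is the Fourier variable dual to $x$. For two states obeying~(\ref{wall}) and any $L\ge1$,
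\begin{equation}
[\delta H]_2\le CL^4\mathcal D^{1/2}+C(1+z)e^{-cL}.\label{source}
\end{equation}
Indeed,
\[
\delta H=\mathcal K(\delta N\,1_{x>L})+\omega\mathcal K(\delta E\,1_{x<L})+\omega\left[e^{-\omega(L-x)}\delta P(L)-\delta P\right]1_{x<L},
\]
and $\mathcal K$ is bounded in $[\cdot]_2$. The contributions of $|x|>L$ are controlled by~(\ref{wall}). On $|x|\le L$ we use~(\ref{poinc}) and $|\delta E|\le|\delta\Sigma|+C\dd^{1/2}$.

\emph{Reflection.} Let $\Pi f(x)=f(x)-f(-2L-x)$. Its Fourier transform is $\hat f(k)-e^{2ikL}\hat f(-k)$. We have $\re\Lambda\le-c\min(k^2,1)$, and $\Lambda(k)-\Lambda(-k)=O(k^3)$ near $k=0$. So the transform of $\Pi e^{z\Lambda}f$ has transverse norm at most $CL|k|e^{-czk^2}[f]_1$ for $|k|\le1$, while higher frequencies decay exponentially. Thus
\begin{equation}
\|\Pi e^{z\Lambda}f\|\le CL(1+z)^{-3/4}[f]_1,\qquad \|f\|\le\|\Pi f\|+2\|f1_{x<-L}\|,\label{refl}
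\end{equation}
the second bound being the triangle inequality. The transverse propagator is unitary and commutes with $\Lambda$ and $\Pi$, so it does not alter these estimates.

\emph{Decay.} Let $f=\delta E$ be the difference of two solutions, with
\[
\|f(0)\|\le Bq,\qquad [f(0)]_1\le BqR,\qquad 0<q\le1\le R.
\]
The symbol $\preceq$ will denote an inequality that holds up to a factor $C_\vartheta((1+z)/q)^\vartheta$ for every $\vartheta>0$, where $z$ (or $T$) is the current distance. We claim that
\begin{equation}
\|f(z)\|\preceq qR(1+z)^{-3/4},\qquad \int_z^\infty[\delta H]_2\,dz'\preceq qR(1+z)^{-1/4}.\label{decay}
\end{equation}

For $T\ge1$ take $L=C_0\log(2T/q)$. We choose $C_0$ so large that all terms exponentially small in $L$ are $O(qT^{-20})$, and we call such terms negligible. By~(\ref{contr}) and~(\ref{source}),
\begin{equation}
\Big(\int_T^{4T}[\delta H]_2^2\,dz\Big)^{1/2}\preceq\|f(T)\|+qT^{-20},\label{L2H}
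\end{equation}
and similarly $\int_0^1[\delta H]_2\,dz\preceq q$. For $z\in[2T,4T]$, Duhamel's formula, (\ref{refl}) and~(\ref{wall}) give
\[
\|f(z)\|\preceq T^{-3/4}\Big(qR+\int_0^T[\delta H]_1dz'\Big)+\int_T^z(1+z-z')^{-3/4}[\delta H]_1\,dz'.
\]
Take the root mean square over $z\in[2T,4T]$. Since $\|f\|$ is nonincreasing, Young's inequality and~(\ref{L2H}) yield
\[
\|f(4T)\|\preceq T^{-3/4}\Big(qR+\int_0^T[\delta H]_1dz'\Big)+T^{-1/4}\|f(T)\|.
\]
Suppose that $\|f\|\preceq qR(1+z)^{-j/4}$ with $j\in\{0,1,2\}$. Summing~(\ref{L2H}) over dyadic intervals bounds the integral by $qRT^{1/2-j/4}$. The same estimate for $f$ then holds with $j+1$. Starting from $j=0$ we reach the first part of~(\ref{decay}), and one more dyadic sum gives the second.

For $z\le R^{4/3}$ we may instead use $\|f\|\le Bq$ in~(\ref{L2H}). Combining the two ranges, we get
\begin{equation}
\int_0^\infty[\delta H]_2\,dz\le C_\vartheta\,q^{1-\vartheta}R^{3/4}.\label{total}
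\end{equation}
Comparison with the zero solution shows that~(\ref{decay}) holds for $E$ and $H$ themselves, with $q=1$.

\emph{The amplitude.} Let $U=\mathcal Fe^{-iz\Delta_y/2}E$ and $H^U=\mathcal Fe^{-iz\Delta_y/2}H$, so that $U_z=\Lambda U-H^U$. Define
\begin{equation}
M_j(z)=\int x^jU(0)\,dx-\int_0^z\!\!\int x^jH^U\,dx\,dz'\quad(j=0,1),\qquad A=M_1(\infty).\label{Adef}
\end{equation}
By~(\ref{decay}), $\|M_j(z)-M_j(\infty)\|_\perp\preceq z^{-1/4}$. Moreover $M_0(\infty)=0$. Indeed, Duhamel's formula and dominated convergence give $\hat U(z,k/\sqrt z)\to e^{-\omega^*k^2}M_0(\infty)$. By Fatou's lemma, $\liminf z^{1/4}\|U\|\ge c\|M_0(\infty)\|_\perp$, whereas $\|U\|\preceq z^{-3/4}$.

For two inputs as above, (\ref{total}) gives
\begin{equation}
\Big\|\delta A-\mathcal F\!\int xf(0)\,dx\Big\|_\perp\le C_\vartheta\,q^{1-\vartheta}R^{3/4}.\label{dA}
\end{equation}
A tilt sends $A$ to $A(v-\bk)$, and a translation sends it to $e^{-i\bk\cdot v}A$. By~(\ref{dA}), both change $A$ by $O(|\bk|^{1-\vartheta})$ in $L^2$. Hence $A\in H^{3/4}$ and $|v|^{3/4}A\in L^2$. For $d\le2$ this implies
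\begin{equation}
A\in L^{3/2}\cap L^3.\label{ALp}
\end{equation}

\subsection{Slow Variation Along Rays}

From now on the input is fixed and $\preceq$ is used with $q=1$. For $z\ge1$ we make the unitary lens transform
\[
E(z,x,y)=z^{-d/2}e^{i|y|^2/2z}V(z,x,y/z).
\]
With $P_z[V]=z^{d/2}P[z^{-d/2}V]$ and $H_z[V]=\omega(\mathcal KV-P_z[V])$, it gives
\begin{equation}
V_z-\frac{i}{2z^2}\Delta_vV=-V_x+\omega(P_z[V]-V)=\Lambda V-H_z[V].\label{lens}
\end{equation}
A tilt acts on $V$ as a translation in $v$. Therefore $\|\nabla_vV\|\le C$, and~(\ref{decay}) with $q=|\bk|\le1$ gives
\[
\|V(z,x,v-\bk)-V(z,x,v)\|\le C_\vartheta|\bk|^{1-\vartheta}z^{-3/4+\vartheta}.
\]
Let $Q_\nu$ project onto the frequencies of size at most $\nu$ in the variable $v$, where $\nu$ is a fixed positive power of $z$ up to a bounded factor. Summing over dyadic frequency shells, we find
\begin{equation}
\nu\|(1-Q_\nu)V\|+\|\nabla_vQ_\nu V\|+\nu^{-1}\|\Delta_vQ_\nu V\|\preceq z^{-3/4}.\label{besov}
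\end{equation}
By~(\ref{lip}) the same is true of $P_z[V]$. Since $V=e^{-i\Delta_v/2z}U$, the choice $\nu=\sqrt z$ also gives
\begin{equation}
\|V-U\|\preceq z^{-5/4}.\label{VU}
\end{equation}

We now prove that
\begin{equation}
\sup_{0\le h\le1}\|V(z+h)-V(z)\|\preceq z^{-7/4}.\label{slow}
\end{equation}
Put $V^h(z)=(z/(z+h))^{d/2}V(z+h)$. It differs from $V(z+h)$ by $\preceq z^{-7/4}$, so it suffices to estimate $f=V^h-V$. The prefactor is chosen so that $V^h$ and $V$ have the same nonlinearity:
\[
f_z=\Lambda f+\frac{i}{2z^2}\Delta_vf-\delta H+\rho_1V^h+i\rho_2\Delta_vV^h,\qquad \delta H=H_z[V^h]-H_z[V].
\]
Here $\rho_1=O(z^{-2})$ and $\rho_2=O(z^{-3})$ are real functions of $z$. In the original variables, $V^h(z)$ is the state $E(z+h)$ up to a bounded transverse dilation and a transverse phase factor. So~(\ref{wall}) and~(\ref{source}) apply to the pair $V^h,V$.

Let $z\in[T,8T]$. We pair the equation with $Q_\nu f$ for $\nu=T^{10}$, noting that $\|(1-Q_\nu)f\|\le CT^{-10}$. In the last term we integrate by parts once and use~(\ref{besov}). The result is
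\[
\tfrac12\frac d{dz}\|Q_\nu f\|^2+\mathcal D\preceq T^{-11/4}\|f\|+T^{-9/2}.
\]
Hence, for $T\le z_1\le z_2\le8T$,
\begin{equation}
\|f(z_2)\|+\Big(\int_{z_1}^{z_2}\mathcal D\,dz\Big)^{1/2}\preceq\|f(z_1)\|+T^{-7/4}.\label{forced}
\end{equation}

Next take the lower cutoff $Q=Q_T$. By~(\ref{besov}), $\|(1-Q)f\|\preceq T^{-7/4}$, and after projection the two forcing terms are $\preceq T^{-11/4}$. By~(\ref{decay}) we can choose $z_0\in[T,2T]$ with $\int_{z_0}^{z_0+1}[H]_1dz\preceq T^{-5/4}$. In~(\ref{lens}) the projected diffraction term is $\preceq T^{-7/4}$. So, up to an error $\preceq T^{-7/4}$,
\[
Qf(z_0)=(e^{h\Lambda}-1)QV(z_0)-\int_{z_0}^{z_0+h}e^{(z_0+h-z')\Lambda}QH_{z'}[V]\,dz'.
\]
For $z\in[3T,4T]$, the operator $e^{(z-z_0)\Lambda}(e^{h\Lambda}-1)$ has norm $O(1/T)$ on $L^2$. Together with~(\ref{refl}), this gives $\|\Pi e^{(z-z_0)\Lambda}Qf(z_0)\|\preceq T^{-7/4}$. Duhamel's formula from $z_0$ now yields
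\[
\|f(z)\|\preceq T^{-7/4}+\int_{z_0}^z(1+z-z')^{-3/4}[\delta H]_1\,dz'.
\]
Let $\Psi(T)$ be the supremum of $\|f(z)\|$ over $z\in[T,2T]$ and $h\in[0,1]$. We take the root mean square over $z\in[3T,4T]$ and use~(\ref{source}) and~(\ref{forced}), obtaining
\[
\Psi(4T)\preceq T^{-7/4}+T^{-1/4}\Psi(T).
\]
Initially $\Psi(T)\preceq T^{-3/4}$. Four iterations prove~(\ref{slow}).

\subsection{Analytic Computation of the Front}

Let $z$ be large and $L=C_0\log z$. We determine the slope of the leading edge, and then show that the slope determines the pulse.

\emph{The leading edge.} Comparing $E$ with zero in~(\ref{contr}), we get $2\int_z^{z+1}\mathcal D=\|V(z)\|^2-\|V(z+1)\|^2\preceq z^{-5/2}$. By~(\ref{source}),
\begin{equation}
\int_z^{z+1}[H]_2\,dz'\preceq z^{-5/4}.\label{Hunit}
\end{equation}
Apply $\Pi$ to Duhamel's formula for $U(z)$. By~(\ref{refl}) and~(\ref{Hunit}), the part $z'>z/2$ contributes $\preceq z^{-1}$.

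For $z'\le z/2$, the frequencies $|k|>1$ are exponentially small. For $|k|\le1$, let $\Gamma(z,k)=e^{z\Lambda(k)}-e^{2ikL}e^{z\Lambda(-k)}$. It satisfies
\[
|\Gamma|\le CL|k|e^{-czk^2},\qquad |\partial_z\Gamma|\le CL|k|^3e^{-czk^2}.
\]
Let $g$ have moments $g_j=\int x^jg\,dx$. By Taylor expansion, the transform of $\Pi e^{(z-z')\Lambda}g$ is
\[
g_0\,\Gamma(z,k)-2ikg_1e^{-\omega^*zk^2}+O\!\left(L(k^2+z'|k|^3)e^{-czk^2}[g]_2\right).
\]
The $L^2$ norm of the remainder is at most $CL(z^{-5/4}+z'z^{-7/4})[g]_2$. We apply this to $g=U(0)$ with $z'=0$, and to $g=-H^U(z')$ integrated over $z'\le z/2$. By~(\ref{Hunit}), the remainders add up to $\preceq z^{-1}$. The moments add up to $M_0(z/2)$ and $M_1(z/2)$, which are within $\preceq z^{-1/4}$ of $0$ and $A$.

On $x>0$ the reflected part of $\Pi U$ is negligible. Inverting the transform and using~(\ref{VU}), we obtain
\begin{equation}
\left\|\left(z^{-d/2}V-\alpha\,x\,e^{-\omega x^2/4z}\right)1_{x>0}\right\|\preceq z^{-d/2-1},\label{outer}
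\end{equation}
where $\alpha$ is given by~(\ref{alpha}).

\emph{Reduction to the steady equation.} Define
\[
\tilde E=z^{-d/2}Q_z\int_z^{z+1}V\,dz'.
\]
Let $\tilde\Sigma$, $\tilde P$, $\tilde J$ and $\tilde N$ be given by the Bloch response to $\tilde E$, at each $v$. Apply $Q_z$ to~(\ref{lens}) and integrate over $[z,z+1]$. By~(\ref{slow}) and~(\ref{besov}), the derivative in $z$ and the diffraction both contribute $\preceq z^{-7/4}$. By the same estimates and~(\ref{lip}), the averaged polarization is within $\preceq z^{-7/4}$ of $z^{d/2}\tilde P$. Thus
\begin{equation}
\tilde E_x=-\omega\tilde J+\rho,\qquad \tilde J_x=\rho-\tilde N,\qquad \|\rho\|+\|\tilde E-z^{-d/2}V(z)\|\preceq z^{-d/2-7/4}.\label{approx}
\end{equation}
Since $\tilde E$ is bounded in $L^2_xH^1_v$, we also have $\|e^{\sigma x}\tilde N\|+\sup_x\|\tilde\Sigma(x)\|_{L^4_v}\le C$.

Put $\ell=z^{3/8}$ and measure norms on $L\le x\le\ell$. Integrating~(\ref{approx}) twice shows that $\tilde E$ is within $\preceq\ell^2z^{-d/2-7/4}=z^{-d/2-1}$ of the function $\tilde E(L)-\omega\tilde J(L)(x-L)$. By~(\ref{outer}), it is also within $\preceq z^{-d/2-1}$ of $\alpha x$, since replacing the Gaussian by $1$ costs only $O(z^{-d/2-5/2}\ell^{7/2})$. The $L^2$ norm of an affine function on this interval is at least $c\ell^{3/2}$ times the modulus of its slope. Therefore
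\begin{equation}
\|\tilde J(L)+\omega^*\alpha\|_\perp\preceq z^{-d/2-25/16}.\label{slope}
\end{equation}

\emph{The pulse.} For each $v$, let $\delta$ denote the difference between the state $\tilde E$ and the steady pulse $E_\alpha$. By~(\ref{ddef}) and~(\ref{approx}),
\[
\dd=\re(\rho\,\delta E^*)-\tfrac12\partial_x\left(|\delta E|^2-|\delta\Sigma|^2\right),\qquad
|\delta E|^2-|\delta\Sigma|^2\ge-2|\delta J||\delta\Sigma|-e^{2\sigma x}\delta n^2.
\]
Introduce the functions of $v$
\begin{gather*}
I=\int_{-L}^L\dd\,dx,\qquad Z=\sup_{|x|\le L}|\delta\Sigma|,\\
F=L^{1/2}\|\rho\|_{L^2_x}+|\delta J(L)|+e^{\sigma L}|\delta n(L)|+|\delta E(-L)|+|\delta\Sigma(-L)|.
\end{gather*}
We have $\|\delta E\|_{L^2(-L,L)}\le C(L^{1/2}Z+I^{1/2})$. Integrating the identity for $\dd$ thus gives $I\le CF(Z+I^{1/2}+F)$, and~(\ref{poinc}) gives $Z^2\le CF^2+CLI$. It follows that
\begin{equation}
Z\le CLF,\qquad \|\delta E\|_{L^2(-L,L)}\le CL^{3/2}F.\label{inner}
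\end{equation}

It remains to bound $F$ in $L^2_v$. By~(\ref{steadyb}) and~(\ref{ALp}), the quantities $J_\alpha(L)+\omega^*\alpha$, $e^{\sigma L}m_\alpha(L)$, $E_\alpha(-L)$ and $\Sigma_\alpha(-L)$ are negligible. So are $\tilde E(-L)$, by~(\ref{wall}), and $e^{\sigma L}\tilde m(L)=\frac12e^{-\sigma L}|\tilde\Sigma(L)|^2$. By~(\ref{lip}), (\ref{wall}) and~(\ref{approx}), $\|\tilde\Sigma(-L)\|_\perp\preceq z^{-d/2-7/4}$. With~(\ref{slope}) we conclude that
\[
\|F\|_\perp\preceq z^{-d/2-25/16}.
\]

The integrand of~(\ref{main}) equals $\min(1,e^{-2\sigma x})(|\delta E|^2+|\delta\Sigma|^2)$, where $\delta$ now compares $z^{-d/2}V(z)$ with $E_\alpha$. The region $|x|>L$ is negligible by~(\ref{wall}), (\ref{lip}), (\ref{steadyb}) and~(\ref{ALp}). On $|x|\le L$ we use~(\ref{approx}), (\ref{lip}) and~(\ref{inner}). The integral is therefore $\preceq z^{-d-25/8}=z^{-3-d-1/8}$. Since it is also bounded on bounded intervals of $z$, this proves~(b).

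\subsection{Dependence on the Incident Beam}

Advancing the input in time by $\tau_1$ replaces $E(x)$ by $e^{s\tau_1}E(x-\tau_1)$. Because $M_0(\infty)=0$, it multiplies $A$ by $e^{s\tau_1}$. For the input $\varepsilon e_0$, take $\tau_1=\sigma^{-1}\log(1/\varepsilon)$, so that $|\varepsilon e^{s\tau_1}|=1$. The advanced input has $B=O(1)$. Comparing it with zero in~(\ref{dA}), with $q=1$ and $R=\tau_1$, gives
\[
e^{s\tau_1}A=\varepsilon e^{s\tau_1}\tau_1\,\omega^*\mathcal F\!\int e^{-s\tau}e_0\,d\tau+O(\tau_1^{3/4}).
\]
This proves~(d). The same factor $\varepsilon\log(1/\varepsilon)$ occurs for the Fisher--KPP equation~\cite{MRR}. For a weak Gaussian beam $e_0=e^{-\tau^2-|y|^2/2}$, the leading term of $|A|$ is proportional to $e^{-|v|^2/2}$. To this order, the last term in~(\ref{delay}) describes a paraboloid.

To prove~(c), fix a ball in $\mathbb R^d$ and $j\ge1$. Let $\mathcal O$ be the set of inputs for which the zeros of $A$ in the ball have measure less than $1/j$. By~(\ref{dA}), $A$ depends continuously on the input in $L^2$. Chebyshev's inequality then shows that $\mathcal O$ is open.

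For density, add to $E_0$ the precursor $q\,\psi(x-R)e^{-|y|^2/2}$, where $\psi\in C_c^\infty$, $\int\psi=1$ and $R=q^{-1/5}$. Its norm in $\mathcal Y$ is $O(q^{1/5})$. By~(\ref{dA}) with $\vartheta<1/20$, the new amplitude is
\[
A+qR\left(\mathcal Fe^{-|y|^2/2}+o(1)\right),\qquad q\to0,
\]
with $o(1)$ understood in $L^2$. The Gaussian is bounded away from zero on the ball. Outside a set whose measure tends to zero, the new amplitude can therefore vanish only where $0<|A|\le CqR$. The measure of that set tends to zero as well. So $\mathcal O$ is dense, and Baire's theorem completes the proof.

\section{The case of amplifying nanostructures}

When the gain is inside the nanostructures, the atoms are driven by the local field $e+\lambda_0p$. Section~III proves the theorem for this model too, under~(\ref{H}). We now express the result in the original parameters.

\subsection{Front velocity computation}

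In the variables of~(\ref{model}), the arrival time~(\ref{delay}) along each ray with $A\neq0$ is
\[
\eta=(1+\beta)\zeta+\frac{3+d}{2\sigma_0}\log\zeta+\mathrm{const},\qquad \sigma_0=\re\lambda_0+\frac{a_0}{\sqrt\beta}.
\]
The velocity is thus $1/(1+\beta)$, with $\beta$ given by~(\ref{beta}). For $\lambda_0=0$ we have $\beta=\gamma_0^2/(4a_0^2)$, the value predicted in~\cite{GKM}. The formula printed there for the second model agrees with~(\ref{beta}) once $\re[i\sqrt{1+i\delta_0}]$ is replaced by $\im[i\sqrt{1+i\delta_0}]$.

Conditions~(\ref{H}) become
\[
\sqrt\beta\left(|\im\lambda_0|-\re\lambda_0\right)<a_0-|b_0|,\qquad 2a_0\sqrt\beta\,\re\lambda_0>-1.
\]
For any $\gamma_0$ and $\delta_0$, they hold for all real $\lambda_0\ge0$ and for all sufficiently small complex $\lambda_0$. If $\delta_0=0$, they reduce to $\gamma_0\lambda_0>-3/4$ for real $\lambda_0$, and to $\gamma_0|\lambda_0|<2$ for imaginary $\lambda_0$.

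If in addition $\lambda'>0$ and $b^2|\lambda|^2<\lambda'(\lambda'+2a^3)$, the right side of~(\ref{lyap}) is positive definite in $(u,r)$. The steady pulse then ends in the ground state, as it does for gain in the host. For other nonzero $\lambda$ we do not identify its final state.

\section{Conclusion}

We have proved that a diffracting beam of arbitrary strength in a lossy coherent amplifier converges to a unique steady pulse, for gain in the host and, under~(\ref{H}), for gain in the nanostructures. Diffraction leaves the velocity and the shape unchanged. It raises the coefficient of the logarithmic delay from $3/2$ to $(3+d)/2$. This is the coefficient found for Fisher--KPP fronts in $d+1$ dimensions~\cite{Gartner,RRR}, although here the transverse spreading is unitary. The input enters the limit only through the far-field amplitude~(\ref{Adef}).

The convergence is in mean square over directions, and we do not expect the exponent $1/16$ to be optimal. The theorem does not locate the pulse in directions where $A=0$, and it says nothing about the distant wake. Some restriction on the wake is natural: for $\lambda=0$, a small field $e^{i\Omega\tau}$ in the ground state grows in $z$ at the rate $-\gamma-2ab/\Omega$, which is positive for some $\Omega$ whenever $\delta_0\neq0$.

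\end{document}
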